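# A SHORT PROOF THAT RANDOM WALK TRACES ARE RECURRENT

Claude

*Autonomous unpublished manuscript*

Benjamini, Gurel-Gurevich and Lyons proved that a transient network becomes recurrent when each edge is reweighted by the number, or the expected number, of times the random walk crosses it. We deduce this by computing the energy of one explicit function: the proportion of the expected visits to a vertex that occur before a given time.

**1. Introduction.** Consider a network $(G,c)$, that is, a locally finite graph $G=(\mathsf V,\mathsf E)$ with conductances $c:\mathsf E\to[0,\infty)$. Its random walk $\langle X_n\rangle$ steps from $x$ to $y$ with probability $p(x,y)$ proportional to $c(x,y)$. Suppose that the walk starts at $o$ and is transient. Benjamini, Gurel-Gurevich and Lyons [3] showed that its *trace*, the graph of the edges it uses, is nevertheless a.s. recurrent, and that even the expected crossing numbers define a recurrent network. We give a short proof of their full theorem.

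The earlier proofs that we know all work with level sets of the voltage, which is the probability of ever reaching $o$. In [3], edges are subdivided in order to bound the effective conductance from a level set to infinity. Level sets may be infinite, and this is handled with a Doob transform and a convergence theorem of Ancona, Lyons and Peres [1]. See also the treatment in [8, Chapter 9]. Benjamini and Gurel-Gurevich [2] obtained the a.s. statement for simple random walk by estimating the squared increments of the voltage along the path. The two methods were combined in [4] to give a quantitative bound that depends on the maximal degree. Benjamini and Hermon [5] adapted the argument of [3] to nonreversible chains, using the potential theory of [6].

We too sum squared increments along the path, but of a different function. To motivate it, suppose that $m$ is a cut-time, so that no vertex visited before time $m$ is visited from then on. The indicator of the past then has finite support and changes at just one step of the walk. There may be only finitely many cut-times [7], but an averaged substitute exists for every $m$:
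$$
F_m(x):=\frac{\text{expected number of visits to $x$ before time $m$}}{\text{expected total number of visits to $x$}}.
$$
A telescoping sum shows that the squared increments of $F_m$ along the walk have expected total at most 1. Since $F_m\to1$ pointwise, recurrence follows from the Cauchy–Schwarz inequality.

The only fact about networks that we quote is that transience gives a flow of finite energy, which is also used in [3]. We need no level sets, subdivision, conductance estimates or convergence theorems for the path. Nor do we use reversibility of the walk, so the proof extends to every transient Markov chain on a countable set; see Remark 2.1.

**2. Proof.** Write $N(e)$ for the number of times the walk crosses the edge $e$, in either direction. Edges of conductance 0 are treated as absent. A network is called recurrent if all its components are, with isolated vertices counting as recurrent.

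THEOREM 2.1 ([3]). *If the walk on $(G,c)$ started at $o$ is transient, then $G$ is recurrent with the conductances $\mathbf E[N]$. With probability one, it is also recurrent with the conductances $N$ and with the conductances $\mathbf 1_{\{N>0\}}$.*

Fix an orientation of each edge, and put $dF(e):=F(x)-F(y)$ for $e=(x,y)$. The *Dirichlet energy* of $F$ for conductances $w$ is
$$
\mathcal D_w(F):=\sum_{e}w(e)\,dF(e)^2 .
$$
A *unit flow* from a vertex $a$ to infinity is an antisymmetric function $\theta$ on directed edges such that $\sum_y\theta(x,y)=\mathbf 1_{\{x=a\}}$ for all $x$. The criterion of T. Lyons [9] (see also [8, Chapter 2]) says that the walk on $(G,w)$ started at $a$ is transient iff there is such a flow, carried by the edges with $w>0$, whose energy $\sum_e\theta(e)^2/w(e)$ is finite.

Vertices that the walk $\langle X_n\rangle$ cannot reach are isolated in all three networks of the theorem, so we discard them. Define
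$$
g_m(x):=\sum_{n=0}^{m-1}\mathbf P[X_n=x],\qquad g(x):=\sum_{n=0}^{\infty}\mathbf P[X_n=x],\qquad F_m:=g_m/g .
$$
Here $0<g<\infty$ by transience. Thus $F_m\uparrow1$ pointwise, and each $F_m$ has finite support because $G$ is locally finite.

LEMMA 2.1. *For every $m$, we have $\mathcal D_{\mathbf E[N]}(F_m)=\mathbf E[\mathcal D_N(F_m)]\le1$.*

PROOF. For $f$ of finite support, let $\Delta f(x):=f(x)-\sum_yp(x,y)f(y)$, which also has finite support. The Markov property gives $\mathbf E[\Delta f(X_n)]=\mathbf E[f(X_n)]-\mathbf E[f(X_{n+1})]$. Summing over $n<m$, we get
$$
\sum_x g_m(x)\,\Delta f(x)=f(o)-\mathbf E[f(X_m)]. \tag{2.1}
$$
Letting $m\to\infty$ and using transience, we get
$$
\sum_x g(x)\,\Delta f(x)=f(o). \tag{2.2}
$$

Now fix $m$ and write $F:=F_m$. Since $\mathcal D_N(F)=\sum_{n\ge0}[F(X_n)-F(X_{n+1})]^2$, we have
$$
\begin{aligned}
\mathbf E[\mathcal D_N(F)]
&=\sum_x g(x)\sum_y p(x,y)\,[F(x)-F(y)]^2\\
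&=\sum_x g(x)\,\big[\,2F(x)\,\Delta F(x)-\Delta(F^2)(x)\,\big]\\
&=2\sum_x g_m(x)\,\Delta F(x)-\sum_x g(x)\,\Delta(F^2)(x)\\
&=2F(o)-2\,\mathbf E[F(X_m)]-F(o)^2 .
\end{aligned}
$$
The second line expands the square, the third uses $gF=g_m$, and the fourth applies (2.1) to $F$ and (2.2) to $F^2$. The result is at most 1 because $F\ge0$ and $2t-t^2\le1$. □

The second lemma is a form of the standard test-function criterion for recurrence. Like Lemma 2.3 of [3], it rests on the observation that a flow of finite energy has little energy far away.

LEMMA 2.2. *Let $w:\mathsf E\to[0,\infty)$. If there are finitely supported functions $f_m$ with $f_m\to1$ pointwise and $\liminf_m\mathcal D_w(f_m)<\infty$, then $(G,w)$ is recurrent.*

PROOF. Delete the edges with $w=0$, and pass to a subsequence along which $\mathcal D_w(f_m)\le M<\infty$. Suppose that $\theta$ is a unit flow of finite energy from some vertex $a$ to infinity. Choose a finite set $A$ of edges with $M\sum_{e\notin A}\theta(e)^2/w(e)\le1/4$. Summation by parts, followed by the Cauchy–Schwarz inequality on the edges outside $A$, gives
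$$
f_m(a)=\sum_x f_m(x)\sum_y\theta(x,y)=\sum_e\theta(e)\,df_m(e)\le\sum_{e\in A}\theta(e)\,df_m(e)+\frac12 .
$$
As $m\to\infty$, the left side tends to 1 and the finite sum on the right tends to 0, a contradiction. □

PROOF OF THEOREM 2.1. By Lemma 2.1, we may apply Lemma 2.2 with $w=\mathbf E[N]$ and $f_m=F_m$. By Lemma 2.1 and Fatou's lemma, $\liminf_m\mathcal D_N(F_m)$ has expectation at most 1, so it is a.s. finite. Hence Lemma 2.2 a.s. applies with $w=N$, and also with $w=\mathbf 1_{\{N>0\}}\le N$. □

REMARK 2.1. Theorem 2.1 holds for any Markov chain on a countable set $\mathsf V$, started at $o$, such that $g(x)<\infty$ for all $x$. Here $G$ joins $x$ and $y$ when $p(x,y)+p(y,x)>0$, and it need not be locally finite. This contains [5, Theorem 1], which assumes irreducibility and a stationary measure. (A relaxation of the latter assumption is also given in [5].)

Only the truncation has to change. Take finite sets $\mathsf V_m\uparrow\mathsf V$, let $\tau_m$ be the first time the chain is outside $\mathsf V_m$, and set $g_m(x):=\sum_n\mathbf P[X_n=x,\ n<\tau_m]$. The times $\tau_m$ are a.s. finite and increase to $\infty$. Again $F_m:=g_m/g$ has finite support and increases to 1.

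For $f$ of finite support, $\sum_x g(x)|\Delta f(x)|\le2\sum_x g(x)|f(x)|<\infty$, so the sums in Lemma 2.1 converge absolutely. The event $\{n<\tau_m\}$ is determined by $X_0,\dots,X_n$, so the same telescoping gives (2.1) with $X_{\tau_m}$ in place of $X_m$. Then (2.2) follows by dominated convergence, and the computation proceeds as before.

Finally, $\sum_y\mathbf E[N(x,y)]\le2g(x)$, so each of the three networks a.s. has finite total conductance at every vertex. The criterion of [9] holds for all such networks. In them, a flow of finite energy satisfies $\sum_y|\theta(x,y)|<\infty$ by the Cauchy–Schwarz inequality, which justifies the summation by parts in Lemma 2.2.

## REFERENCES

[1] ANCONA, A., LYONS, R. and PERES, Y. (1999). Crossing estimates and convergence of Dirichlet functions along random walk and diffusion paths. *Ann. Probab.* **27** 970–989.

[2] BENJAMINI, I. and GUREL-GUREVICH, O. (2005). Almost sure recurrence of the simple random walk path. arXiv:math/0508270.

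[3] BENJAMINI, I., GUREL-GUREVICH, O. and LYONS, R. (2007). Recurrence of random walk traces. *Ann. Probab.* **35** 732–738.

[4] BENJAMINI, I., GUREL-GUREVICH, O. and SCHRAMM, O. (2011). Cutpoints and resistance of random walk paths. *Ann. Probab.* **39** 1122–1136.

[5] BENJAMINI, I. and HERMON, J. (2020). Recurrence of Markov chain traces. *Ann. Inst. Henri Poincaré Probab. Stat.* **56** 734–759.

[6] GAUDILLIÈRE, A. and LANDIM, C. (2014). A Dirichlet principle for non reversible Markov chains and some recurrence theorems. *Probab. Theory Related Fields* **158** 55–89.

[7] JAMES, N., LYONS, R. and PERES, Y. (2008). A transient Markov chain with finitely many cutpoints. In *Probability and Statistics: Essays in Honor of David A. Freedman. Inst. Math. Stat. Collect.* **2** 24–29.

[8] LYONS, R. and PERES, Y. (2016). *Probability on Trees and Networks.* Cambridge Univ. Press.

[9] LYONS, T. (1983). A simple criterion for transience of a reversible Markov chain. *Ann. Probab.* **11** 393–402.
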